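\documentclass[3p,11pt]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\A}{\mathcal A}
\newcommand{\Lg}{\mathsf L}
\newcommand{\Rg}{\mathsf R}

\begin{document}
\begin{frontmatter}
\title{Periodic and Chaotic Microorganism Billiards in Arbitrary Polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Some swimming cells leave a flat wall at an angle $\theta$ that does not depend on how they arrived. Inside a regular polygon the resulting billiard has been observed to be periodic for some angles and chaotic for others. We prove that both behaviors occur in every polygon, convex or not. Let $\gamma$ be the least angle between non-parallel walls. The motion is chaotic for all $\theta>\pi/2-\gamma/2$. For all $\theta<\gamma/2$ outside a set of Hausdorff dimension zero, every trajectory converges to one of finitely many periodic orbits or trapping corners, and this survives weak noise. The exceptional set is uncountable in every rectangle other than the square. For regular polygons we classify the dynamics at every angle, with the exact onset of chaos and the exact number of attractors. In an array of closely spaced square obstacles we prove that steeply departing swimmers diffuse, in some cases with an exactly computable diffusivity.
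\end{abstract}

\begin{keyword}
Billiards \sep Non-specular reflections \sep Piecewise contractions \sep Deterministic diffusion
\end{keyword}
\end{frontmatter}

\section{Introduction}

A swimming cell that meets a solid surface need not rebound like a ball. Kantsler \textit{et al.}~showed that flagellar contact turns \textit{Chlamydomonas} until it leaves at an angle set by its own geometry \cite{kantsler}. Spagnolie, Wahl, Lukasik and Thiffeault idealized this behavior as a \emph{microorganism billiard}, with straight flights and a fixed departure angle $\theta$ \cite{swlt}. In a regular polygon they derived convergence to a periodic orbit when each flight joins adjacent walls. For larger angles they found stable orbits in examples, and they detected chaos numerically. They also proposed the study of diffusion in arrays of square obstacles.

Krieger carried the model to curved tables, mainly by simulation \cite{krieger}. A close relative appears in robotics. Nilles \textit{et al.}~found the symmetric periodic orbits of a fixed-angle robot in regular polygons and determined their stability \cite{nbl}. They later gave contraction criteria in general polygons, and limit cycles for suitable angles in convex ones \cite{nrbl}. Everett obtained periodic orbits for related projection maps between lines, under a contraction condition involving their least angle \cite{everett}. For perpendicular departure, Del Magno \textit{et al.}~described the chaos in polygons without facing parallel sides and counted the attractors in regular polygons \cite{slap}.

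Contraction alone does not imply periodicity. A vertex can split a beam of swimmers again and again, and a discontinuous contraction can have a Cantor attractor \cite{ln}. Such attractors are known to be rare when the discontinuities can be moved freely \cite{npr}, when the map can be translated \cite{gaivao}, or under a transversality hypothesis \cite{gp}. Variation of a common contraction rate has also been treated \cite{outer,gn}. In a given polygon, however, the single parameter $\theta$ moves all slopes, offsets and discontinuities together, and no transversality is evident.

Our main result, Theorem~\ref{thm:general}, overcomes this difficulty in every polygon. The new step is to continue the dynamics to complex values of $\cot\theta$, where a pole at infinity rules out degeneracy. We then classify regular polygons completely (Theorem~\ref{thm:regular}) and prove periodicity, chaos and diffusion in obstacle arrays (Theorem~\ref{thm:array}).

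Arbitrary polygons are the subject of \S\ref{sec:general}, regular polygons of \S\ref{sec:regular}, and the external problem of \S\ref{sec:array}. Open questions are discussed in \S\ref{sec:discussion}.

\section{Microorganism billiards inside an arbitrary polygon}\label{sec:general}

\subsection{The return map}\label{sec:map}

The table is a bounded polygon, possibly non-convex and with disjoint polygonal holes. For later use, \S\ref{sec:map}, \S\ref{sec:avoid} and \S\ref{sec:converge} also allow the exterior of a doubly periodic array of disjoint polygons, with lattice translates identified.

The swimmer leaves each wall at an angle $\theta\in(0,\pi/2)$ to it, without sliding, and keeps the sign of its tangential velocity. At exactly perpendicular incidence a fixed convention is used; in a regular polygon we keep the sense of circulation. Countably many initial points lead to a vertex, and we discard them.

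An \emph{oriented wall} $i$ has an initial endpoint $o_i$, a unit tangent $e_i$ and an inward unit normal $n_i$. The state $x$ on $i$ is a swimmer at $o_i+xe_i$ that departs along $ze_i+n_i$, where
\[
z=\cot\theta .
\]
The phase space $X$ is the disjoint union of the closed oriented walls. Suppose a flight ends in the state $y$ on $j$. We call $w=(i,j)$ its \emph{letter}, and the letters of successive flights form an \emph{itinerary}. Since the flight is orthogonal to $e_i-zn_i$, the return map $f$ is given by
\begin{equation}\label{eq:branch}
y=f_w(x)=\frac{x-r_w(z)}{q_w(z)},\qquad q_w=e_j\cdot(e_i-zn_i),\qquad r_w=(o_j-o_i)\cdot(e_i-zn_i).
\end{equation}
There are two kinds of letters. A \emph{parallel} letter joins parallel walls a distance $H_w>0$ apart, so that $e_j=e_i$, $q_w=1$ and $r_w=-H_wz+\text{const}$. Any other letter is \emph{oblique}, and then $q_w$ is a real polynomial of degree exactly one.

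A vertex $v$ at height $H_v=(v-o_i)\cdot n_i>0$ defines a \emph{singular point} on the line of wall $i$,
\begin{equation}\label{eq:sing}
c(z)=(v-o_i)\cdot e_i-H_vz ,
\end{equation}
from which the swimmer would aim at $v$.

Set aside the countably many $z$ for which a departure direction is parallel or perpendicular to a wall, or parallel to a lattice vector. Near any other $z$ the flights have bounded length. In an array this holds because every long enough line segment in a given irrational direction enters an obstacle. The remaining values are thus covered by countably many open intervals $I$ on which flights are bounded and no departure direction is parallel or perpendicular to a wall. It suffices to work on one such $I$. Let $\A$ be the finite set of letters that occur, and $S=S(z)$ the finite set of singular points of vertices within reach. No $q_w$ vanishes on $I$.

If $x\in X\setminus S(z)$, all flights with initial point near $x$ and parameter near $z$ miss the vertices, so they have the same letter. Hence $f$ extends to $X\setminus S$, wall endpoints included. A \emph{sink} is a periodic orbit of this map with multiplier less than one in modulus.

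If $f(x)$ is a vertex and $x\notin S$, then that vertex has height zero, so $x$ is the same vertex. A sink is therefore either a stable periodic trajectory or a single corner, into which the swimmer rattles.

We call the billiard \emph{chaotic} if it has finitely many ergodic absolutely continuous invariant probability measures, each with positive Lyapunov exponent $\lambda$, whose basins cover almost all of $X$. These measures are its \emph{chaotic attractors}. We use the following classical facts \cite{ly,liy,hk,bg}.

\begin{quote}
(PE) A piecewise affine map with finitely many branches and a uniformly expanding iterate is chaotic. The invariant densities have bounded variation. Their supports are finite unions of intervals, with disjoint interiors. Each support splits into finitely many unions of intervals that are cyclically permuted, and on which the return map is mixing.
\end{quote}

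Finally, a trajectory or a finite segment of one is \emph{$M$-focusing} if $|\prod q_w|\ge4$ over every $M$ consecutive flights.

\begin{theorem}\label{thm:general}
Consider a bounded polygon, and let $\gamma\in(0,\pi/2]$ be the least angle between the lines of two non-parallel walls. There is a set $E$ of angles, of Hausdorff dimension zero, with the following properties.
\begin{enumerate}
\item[(a)] If $\theta\notin E$, every trajectory that is $M$-focusing for some $M$ converges exponentially to a sink.
\item[(b)] If $\theta<\gamma/2$ and $\theta\notin E$, there are finitely many sinks and every trajectory converges exponentially to one of them. There is also a constant $C$ such that, if the departure angle varies arbitrarily within a small enough distance $\epsilon$ of $\theta$, every trajectory eventually stays within $C\epsilon$ of one of these sinks.
\item[(c)] If $\theta>\pi/2-\gamma/2$, the billiard is chaotic.
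\end{enumerate}
In every rectangle other than the square, uncountably many angles $\theta<\gamma/2$ have no sink.
\end{theorem}

When all walls are horizontal or vertical, (b) and (c) meet, and there is a single transition at $45^\circ$.

\subsection{Shallow departures focus and steep departures stretch}\label{sec:slopes}

A flight that meets its target wall at angle $\phi$ has $|f'|=\sin\theta/\sin\phi$. An oblique flight makes an angle at least $\gamma-\theta$ with the line of the target wall. It also makes an angle at least $\gamma-\psi$ with the normal line, where $\psi=\pi/2-\theta$. Oblique flights therefore satisfy
\[
|f'|\le\frac{\sin\theta}{\sin(\gamma-\theta)}<1\quad\text{if }\theta<\frac\gamma2,
\qquad
|f'|\ge\frac{\cos\psi}{\cos(\gamma-\psi)}>1\quad\text{if }\psi<\frac\gamma2 .
\]
Parallel flights have slope one. In a run of them the swimmer advances by at least $z\min H_w$ per flight in a fixed direction, so in a bounded table the runs have bounded length.

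For $\theta<\gamma/2$ it follows that all segments are $M$-focusing for a single $M$. For $\psi<\gamma/2$ an iterate of $f$ is expanding, and (PE) proves Theorem~\ref{thm:general}(c).

\subsection{Focused trajectories typically avoid the vertices}\label{sec:avoid}

Fix $M$. Let $E_M$ be the set of $z\in I$ for which there are $M$-focusing segments whose numbers of flights tend to infinity and whose final points approach $S(z)$. We show that $E_M$ has dimension zero. The plan of counting itineraries and then covering the parameters follows Gaiv\~ao \cite{gaivao}. Sublevel estimates in a contraction rate appear in \cite{outer,gn}.

Call $z$ a \emph{connection} if $c'(z)=f_{w_1}\circ\dots\circ f_{w_n}(c(z))$ for some singular points $c,c'$ and some word containing an oblique letter. \emph{There are only countably many connections.} To see this, let $z\to\infty$ in \eqref{eq:branch}. An oblique branch sends a quantity of size $O(z)$ to one of size $O(1)$, while a parallel branch adds $H_wz+O(1)$. The right side divided by $z$ thus has a nonnegative limit, whereas $c'(z)/z$ has a negative one. The two rational functions differ, so they agree at finitely many points.

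\begin{lemma}\label{lem:count}
Suppose $z_0\in I$ is not a connection, and let $m\ge1$. There are a neighborhood $U$ of $z_0$ and a constant $C$ such that the $M$-focusing segments with $n$ flights, for all $z\in U$ together, have at most $C|\A|^{Mn/m}$ itineraries.
\end{lemma}

\begin{proof}
Consider a limit, as $z\to z_0$, of $M$-focusing segments with a common itinerary of length $m$. Its points obey \eqref{eq:branch} at $z_0$, and every $M$ consecutive letters include an oblique one. Since $z_0$ is not a connection, any two visits to $S(z_0)$ are fewer than $M$ steps apart. Away from $S(z_0)$ the point determines the next letter. Hence at most $|\A|^M$ itineraries arise from limits with a given initial point.

By compactness of $X$, there are $\delta>0$ and a neighborhood $U$ with the following property. The $M$-focusing segments with $m$ flights and $z\in U$ that start in any one interval of length $\delta$ have at most $|\A|^M$ itineraries.

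Choose a multiple $p$ of $M$ such that $4^{-p/M}$ times the longest wall is less than $\delta/4$. An $M$-focusing segment whose last letters are $w_p,\dots,w_1$ ends within $\delta/4$ of $f_{w_1}\circ\dots\circ f_{w_p}(0)$. Shrink $U$ so that each of these finitely many functions of $z$ varies by less than $\delta/4$. The last $p$ letters then confine the final point to an interval of length $\delta$. Each itinerary of length at least $p$ thus has at most $|\A|^M$ extensions by $m$ letters.
\end{proof}

We next determine how sharply the past of a swimmer constrains $z$. Fix $z_0\in I$. Let $\Omega$ be the compact set of sequences $\omega=(w_1,w_2,\dots)$ in $\A$ with $|\prod q_w(z_0)|\ge3$ over every $M$ consecutive letters. We read $\omega$ backward in time. For $\omega\in\Omega$ and a singular point $c$, put
\begin{equation}\label{eq:F}
F_{\omega,c}(z)=-\sum_{k\ge1}\frac{r_{w_k}(z)}{q_{w_1}(z)\cdots q_{w_k}(z)}-c(z).
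\end{equation}
By \eqref{eq:branch}, this equals $\lim_n f_{w_1}\circ\dots\circ f_{w_n}(x)-c(z)$ for any $x$. It vanishes when a swimmer with past $\omega$ sits at $c$.

\begin{lemma}\label{lem:sublevel}
There are an interval $U_0$ around $z_0$ and constants $K,C$ such that, for all $\omega$, $c$ and $\epsilon\in(0,1)$, the set $\{z\in U_0:|F_{\omega,c}(z)|\le\epsilon\}$ is covered by $K$ intervals of length $C\epsilon^{1/K}$.
\end{lemma}

\begin{proof}
Each $q_w$ is a real polynomial of degree at most one, so for complex $z$
\begin{equation}\label{eq:vertical}
|q_w(z)|\ge|q_w(\operatorname{Re}z)| .
\end{equation}
The products over $M$ consecutive letters therefore have modulus at least $2$ on a whole strip $|\operatorname{Re}z-z_0|<\eta$. There the $k$th term of \eqref{eq:F} is $O\big((1+|z|)2^{-k/M}\big)$, uniformly in $\omega$. Thus $F_{\omega,c}$ is holomorphic on the strip, and its derivatives are jointly continuous in $(\omega,z)$.

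Let $w_{l+1}$ be the first oblique letter of $\omega$, and let $z\to\infty$ along the line $\operatorname{Re}z=z_0$. For $k>l$ the denominator in \eqref{eq:F} contains $q_{w_{l+1}}(z)$, which grows like $|z|$. Applying \eqref{eq:vertical} to the other factors, we find that the $k$th term is $O(2^{-k/M})$. Only the first $l$ terms and $c(z)$ are unbounded, and
\[
\frac{F_{\omega,c}(z)}{z}\longrightarrow H_{w_1}+\dots+H_{w_l}+H_v>0 .
\]
So $F_{\omega,c}$ is not constant, and some derivative of positive order is nonzero at $z_0$. Compactness now gives $U_0$, $K$ and $\kappa>0$ such that each $F=F_{\omega,c}$ satisfies $|F^{(k)}|\ge\kappa$ throughout $U_0$, for some $1\le k\le K$.

Suppose $|F|\le\epsilon$ at $k+1$ points of $U_0$ with mutual distances at least $d$. The mean value theorem for divided differences gives $\kappa/k!\le(k+1)\epsilon d^{-k}$. This fails when $d$ is a large constant times $\epsilon^{1/K}$. A maximal $d$-separated subset of the sublevel set then has at most $K$ points, and the intervals of radius $d$ around them cover it.
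\end{proof}

Now suppose $z_0$ is not a connection, and let $s>0$. Choose $m$ so that $|\A|^{M/m}<2^{s/(MK)}$, which is possible because $K$ does not depend on $m$. Take $U\subset U_0$ as in Lemma~\ref{lem:count}, and so small that a product of $M$ factors $q_w$ with modulus at least $4$ somewhere on $U$ has modulus at least $3$ at $z_0$.

For $z\in E_M\cap U$, a diagonal argument gives $c$ and $\omega\in\Omega$ with $F_{\omega,c}(z)=0$, where each word $w_n,\dots,w_1$ is the itinerary of an $M$-focusing segment at $z$. Group these values of $z$ according to $c$ and $w_1,\dots,w_n$. Functions \eqref{eq:F} from the same group differ by $O(2^{-n/M})$ on $U$. Each group therefore lies in a sublevel set of a single function, with $\epsilon=O(2^{-n/M})$.

By the two lemmas, $E_M\cap U$ is covered by $O(|\A|^{Mn/m})$ intervals of length $O(2^{-n/(MK)})$. Letting $n\to\infty$ shows that its $s$-dimensional Hausdorff measure is zero. Countably many such $U$ cover all points of $I$ that are not connections. Since $s$ was arbitrary, $\dim_HE_M=0$.

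We define $E$ as the set of angles for which $z$ was set aside in \S\ref{sec:map}, is a connection, or lies in some $E_M$. It has dimension zero.

\subsection{Convergence to stable periodic orbits}\label{sec:converge}

Let $\theta\notin E$. For each $M$ there are $n_0$ and $\delta>0$ such that
\begin{equation}\label{eq:gap}
\text{every $M$-focusing segment with at least $n_0$ flights ends at least $\delta$ away from $S$.}
\end{equation}
This also holds for orbit segments of the extended map in $X\setminus S$, since they are limits of true segments with the same itinerary.

Let $\Lambda\ge1$ bound the derivatives along all $M$-focusing segments, and let $(x_n)$ be an $M$-focusing orbit. There are $n\ge n_0$ and a positive multiple $p$ of $M$ such that $x_n$ and $x_{n+p}$ lie on the same oriented wall and $|x_n-x_{n+p}|<\delta/\Lambda$. By induction, the images of the interval between them have length less than $\delta$ and so miss $S$. The itinerary is therefore $p$-periodic from time $n$ on.

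One period acts as an affine contraction, so the orbit converges exponentially to a cycle. This cycle stays at least $\delta$ away from $S$ and is a sink. This proves (a).

If all segments are $M$-focusing, as they are for $\theta<\gamma/2$, the argument applies to every trajectory. Two sinks that come within $\delta/\Lambda$ of each other share their itinerary and hence coincide. There are thus finitely many sinks.

\subsection{Robustness to fluctuations of the departure angle}

Let $\theta<\gamma/2$ and $\theta\notin E$, and perturb each departure angle by at most $\epsilon$. Near a sink the letters are unchanged, and the deviation $\xi_n$ from the sink obeys $\xi_{n+1}=\xi_n/q_{w_n}(z)+O(\epsilon)$. Hence $|\xi_n|\le C(4^{-n/M}|\xi_0|+\epsilon)$. So there is a neighborhood $V$ of the sinks such that, for all small $\epsilon$, a trajectory that enters $V$ ends up within $O(\epsilon)$ of a sink.

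Suppose that for arbitrarily small $\epsilon$ some trajectory never enters $V$. A diagonal limit gives a sequence $x_{n+1}=f_{w_n}(x_n)$ outside $V$. Its runs of parallel letters are bounded, by \S\ref{sec:slopes}. Since $z$ is not a connection, it visits $S$ finitely often. Its tail is then an orbit in $X\setminus S$, which converges to a sink by \S\ref{sec:converge}. This contradiction completes the proof of (b).

\subsection{Exceptional angles in rectangles}

Take a rectangle with sides $1$ and $\ell>1$, and let $t=\tan\theta<1$. Every trajectory reaches a short wall. A swimmer leaving a short wall at distance $u$ from the corner ahead lands on the long wall at distance $tu$ from that corner. It then bounces specularly, covering a transverse distance $t(\ell-tu)$, until it meets the other short wall. Its new distance from the corner ahead is
\[
u'=t^2u-t\ell\pmod 1 .
\]
This is a contracted rotation, with strictly increasing lift $u\mapsto\lfloor u\rfloor+t^2(u-\lfloor u\rfloor)-t\ell$. Its rotation number depends continuously on $t$ \cite{rt,ln}. It equals $-1$ at $t=1/\ell$, and it tends to $-\ell$ as $t\to1$, since the lift tends uniformly to $u-\ell$.

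The rotation number is therefore irrational for uncountably many $t$. At these angles there is no periodic trajectory and no trapping corner. This completes the proof of Theorem~\ref{thm:general}.

\section{Regular polygons at every departure angle}\label{sec:regular}

Consider a regular $N$-gon with unit sides, and put $h=\pi/N$. If $\theta$ is a multiple of $h$, every orbit is periodic and neutral \cite{swlt}. Otherwise let $kh<\theta<(k+1)h$, and define
\[
a=\frac{\sin\theta}{\sin(2(k+1)h-\theta)},\qquad
b=\frac{\sin\theta}{\sin(2kh-\theta)}\quad(k\ge1),\qquad
\theta_N=\frac\pi2-h-\frac12\arcsin\Big(\frac{\tan h}2\Big).
\]

\begin{theorem}\label{thm:regular}
Apart from countably many initial points, the dynamics are as follows.
\begin{enumerate}
\item[(a)] The billiard is chaotic in three cases: $N$ is even and $\theta>\pi/2-h$; $N$ is odd and $\theta>\pi/2-h/2$; or $N\ge5$ is odd and $\theta_N<\theta<\pi/2-h$.

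There are exactly $N$ chaotic attractors if $a+b\ge a^2b^3$, and this always holds for $N\ge9$. Otherwise there is one for odd $N$ and there are two for even $N$, except that the square has one when $\tan\theta>(1+\sqrt5)/2$.
\item[(b)] If $N\ge5$ is odd and $\pi/2-3h/2<\theta<\theta_N$, each trajectory converges to one of $N$ orbits of period four, and $\lambda=\frac12\log(ab)<0$. At $\theta=\theta_N$ each trajectory is eventually periodic, with $\lambda=0$.
\item[(c)] If $N=3$ and $\theta<\pi/6$, each trajectory converges to a corner.
\item[(d)] In all other cases each trajectory converges to one of $2\gcd(N,k+1)$ oriented regular polygons or stars, which advance by $k+1$ walls per flight, and $\lambda=\log a<0$.
\end{enumerate}
\end{theorem}

Here $\gamma=2h$ for even $N$ and $\gamma=h$ for odd $N$, so every regular polygon attains the threshold in Theorem~\ref{thm:general}(c).

The square has four chaotic attractors for $45^\circ<\theta\le\arctan\varpi\approx52.95^\circ$, where $\varpi^3=\varpi+1$. It has two up to about $58.28^\circ$, and one beyond. This accounts for the simulations at $52^\circ$ and $72^\circ$ in \cite{swlt}. For odd $N\ge5$, the exponent jumps at $\theta=\pi/2-h$ from positive values to $\log\cos h$.

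\subsection{Reflections that keep the sense of circulation}

As in \cite{swlt}, we identify all oriented walls and obtain a map of $[0,1]$, still written $f$. The diagonals from either end of a wall make angles with it that are multiples of $h$. Hence there is $\alpha\in(0,1]$ such that swimmers with $x<\alpha$ advance by $k+1$ walls and those with $x>\alpha$ advance by $k$. We have $\alpha=1$ only for $k=0$.

A swimmer that advances by $j$ walls arrives at angle $2jh-\theta$ to the forward tangent. Its circulation reverses when this angle exceeds $\pi/2$. For $j=k\ge1$ the angle is less than $\theta$, so there is no reversal and $b>1$. For $j=k+1$, reversal occurs exactly when
\begin{equation}\label{eq:windows}
\begin{aligned}
&\text{(I)}&&N\text{ is even and }\theta>\pi/2-h,\\
&\text{(II)}&&N\text{ is odd and }\theta>\pi/2-h/2,\quad\text{or}\\
&\text{(III)}&&N\text{ is odd and }\pi/2-3h/2<\theta<\pi/2-h.
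\end{aligned}
\end{equation}
Window (III) is the lower half of the corresponding interval listed in \cite{swlt}. In the upper half the arrival angle is acute.

Outside these windows the arrival angle for $j=k+1$ lies in $(\theta,\pi/2]$, so $a<1$. The branch $f(x)=a(\alpha-x)$ contracts $[0,\alpha]$ into itself, and at most one point stays forever in the expanding branch. The attracting fixed point gives $2N$ states of the billiard, in cycles of length $N/\gcd(N,k+1)$. This proves (d).

For $N=3$, window (III) has $k=0$ and $f(x)=1-a(1-x)$ with $a<1$. This proves (c).

\subsection{Reversing reflections: period four and chaos}

In the remaining cases $f(x)=1-a(\alpha-x)$ for $x<\alpha$ and $f(x)=1-b(x-\alpha)$ for $x>\alpha$. In the variable $u=(x-\alpha)/(1-\alpha)$ this is the skew tent map
\[
T_{a,b}(u)=\begin{cases}1+au,&u\le0,\\ 1-bu,&u\ge0.\end{cases}
\]
Its renormalization is classical \cite{itn}. To count attractors in the polygon we also keep track of the wall, as was done for $\theta=\pi/2$ in \cite{slap}.

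The dihedral group of order $2N$ acts freely and transitively on the oriented walls. The billiard is therefore $(u,g)\mapsto(Tu,g\Lg)$ for $u<0$ and $(u,g)\mapsto(Tu,g\Rg)$ for $u>0$. Here $\Lg$ is a reflection and $\Rg$ is the rotation by $k$ walls. We call the set of states with a given $g$ a \emph{sheet}.

We have $a+b\ge ab$, since otherwise the orbit of $1-b$ would tend to $-\infty$. The \emph{core} $[1-b,1]$ is thus invariant. Every point enters it, except possibly a fixed left endpoint. Put
\[
p=\frac1{1+b},\qquad p'=\frac{p-1}a,\qquad \rho=\frac{ab^2}{a+b}.
\]
Then $T(p)=T(p')=p$, and $p'>1-b$ exactly when $\rho>1$.

If $\rho\le1$, then $T$ exchanges $[1-b,p]$ and $[p,1]$. The substitution $u=(1-b)v$ turns the second iterate on $[1-b,p]$ into a system of the same form, with
\begin{equation}\label{eq:renorm}
(a,b,\Lg,\Rg)\longmapsto(b^2,\ ab,\ \Rg^2,\ \Lg\Rg).
\end{equation}

In \ref{apx} we show that $ab\le1$ only in window (III) with $\theta\le\theta_N$, and that equality holds only at $\theta_N$. In this case $\rho<1$. After one step \eqref{eq:renorm}, all points but one enter $[0,1]$, where the map is $v\mapsto1-abv$. For $ab<1$ its fixed point attracts. Since $\Lg\Rg$ is a reflection, the corresponding $4N$ states form $N$ orbits of period four. For $ab=1$ the map is an involution. This proves (b).

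Now let $ab>1$, and repeat \eqref{eq:renorm} as long as $\rho\le1$. The process stops after some number $m\ge0$ of steps, since otherwise both slopes would tend to infinity, contradicting $a+b\ge ab$. In terms of the original slopes,
\begin{equation}\label{eq:m}
m\ge1\iff a+b\ge ab^2,\qquad m\ge2\iff a+b\ge a^2b^3 .
\end{equation}
All but countably many orbits enter the final core, so it suffices to study the final system. It has $b>1$, $ab>1$ and $\rho>1$. It also satisfies one of the conditions
\begin{equation}\label{eq:cases}
\text{(i) }a\ge1,\qquad\text{(ii) }T(1-b)\ge0,\qquad\text{(iii) }T(1-b)<0<T^2(1-b)\text{ and }a\rho>1 .
\end{equation}
Indeed (i) holds whenever $m\ge1$, and the case $m=0$ is checked in \ref{apx}.

\begin{lemma}\label{lem:index}
The final system is chaotic. Its number of attractors is the index of the subgroup $G$ generated by its elements $\Lg$ and $\Rg$.
\end{lemma}

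\begin{proof}
We first show that every interval $J$ in the core has an image containing $p$. Suppose not, so that no image contains $p'$ either. Label each image $L$ if it lies to the left of $0$, $R$ if it lies to the right, and $C$ if $0$ is in its interior.

An image labeled $C$ lies in $(p',p)$, so it is followed by $R$. These two steps fold it with slopes $ab$ and $b^2$. They multiply its length by at least $(1/(ab)+1/b^2)^{-1}=\rho$.

The label $L$ cannot repeat forever, so the labels split into blocks $L^jR$ and $L^jCR$. These multiply lengths by at least $a^jb$ and $a^j\rho$. Under (i) both factors are at least $\min(b,\rho)>1$. Under (ii) only $R$, $LR$ and $CR$ occur, with factors $b,ab,\rho>1$. Under (iii) the blocks $LLR$ and $LCR$ may also occur, with factors $a^2b>a\rho>1$. In each case the lengths grow without bound, which is impossible.

If $a>1$, the map is expanding. If $a\le1$, runs of $L$ are bounded, and the same factors $a^jb$ show that an iterate is expanding. Hence (PE) applies.

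Let $Y$ be the support of an attractor, and put
\[
G_+=\{g:[p,1]\times\{g\}\subset Y\},\qquad G_-=\{g:[1-b,p]\times\{g\}\subset Y\}.
\]
If $Y$ contains a right neighborhood of $p$ in sheet $g$, then $g\in G_+$. To see this, apply the right branch a large multiple of $2N$ times: the sheet and the side are restored, and the neighborhood is stretched over $[p,1]$. In the same way, a left neighborhood gives $g\in G_-$.

By the first part of the proof, $G_+\cup G_-$ is nonempty. The right branch gives $G_\pm\Rg\subset G_\mp$. Since $p'$ is interior to $[1-b,0]$, the left branch gives $G_-\Lg\subset G_+\cap G_-$. Comparing cardinalities, we find that $G_+=G_-$ and that this set is a union of cosets $gG$.

The sets $[1-b,1]\times gG$ are invariant and partition the phase space of the final system. By ergodicity, $Y$ equals one of them. Each carries an attractor, and only one, because distinct supports have disjoint interiors.
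\end{proof}

For $m=0$ the group $G$ is generated by a reflection and the rotation by $k$ walls, and has index $\gcd(N,k)$. For $m=1$ the rotation is by $2k$ walls, and the index is $\gcd(N,2k)$. After two steps \eqref{eq:renorm}, $\Lg$ is the identity and $\Rg$ is a reflection, and further steps leave this pair unchanged. The number of attractors is therefore
\begin{equation}\label{eq:number}
\gcd(N,k)\ \text{ if }m=0,\qquad \gcd(N,2k)\ \text{ if }m=1,\qquad N\ \text{ if }m\ge2 .
\end{equation}
Evaluating \eqref{eq:m} and \eqref{eq:number} in each window, as is done in \ref{apx}, completes the proof of Theorem~\ref{thm:regular}.

\section{Microorganism billiards in a periodic array of obstacles}\label{sec:array}

We now let the swimmer move at unit speed through a doubly periodic array of obstacles whose sides are horizontal or vertical.

\begin{theorem}\label{thm:array}
(a) For $\theta<\pi/4$ outside a set of dimension zero, every trajectory converges, modulo the lattice, to one of finitely many sinks. For $\theta>\pi/4$ outside a countable set, the billiard modulo the lattice is chaotic.

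(b) Let the obstacles be unit squares on a square lattice of period $L=1+d$, and suppose that $t=\tan\theta$ satisfies $3\le t\le1/d$. There is a unique chaotic attractor. Under its invariant measure, the displacement after $n$ turns, divided by $\sqrt n$, converges in law to a centered Gaussian with covariance $\sigma^2\,\mathrm{Id}$, where $\sigma>0$. If $t$ is an even integer and $\tau$ is the mean time between turns, the diffusivity is
\begin{equation}\label{eq:D}
D=\frac{\sigma^2}{2\tau}=\frac{L^2\cos\theta}{4\,[L-d(t-\frac12)]}.
\end{equation}
\end{theorem}

\begin{proof}
(a) A run of parallel flights is a piece of a specular billiard trajectory. The specular billiard unfolds to a compact connected translation surface, on which the flow is minimal in all but countably many directions \cite{mt}. In a minimal direction every sufficiently long segment meets both horizontal and vertical walls. The runs are then bounded, and the arguments of \S\ref{sec:slopes} and \S\ref{sec:converge} apply with $\gamma=\pi/2$.

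(b) In a street of width $d$ the swimmer advances by $d/t$ per flight. Let its last departure before a crossing be at distance $ud/t$ from the end of the wall, with $0<u<1$. It enters the cross street and lands on the far wall, at distance $y=d(t-1+u)<1$ from the corner. It has thus turned left or right. It then makes $\nu$ parallel flights and reaches a new value $u'$, where
\[
\nu+u'=\frac{t(1-y)}d=\frac td-t(t-1)-tu,\qquad \nu\in\mathbb Z,\quad 0<u'<1.
\]
A swimmer turns left when it leaves the wall on its right, and it then lands on the wall to its right. The mirror statement holds for right turns. So the next turn repeats the last one if $\nu$ is even, and is opposite to it if $\nu$ is odd. With heading $j\in\mathbb Z_4$ and turning sense $\varsigma=\pm1$, we obtain an expanding map on eight sheets,
\[
\Psi(u,j,\varsigma)=(u',\ j+\varsigma,\ (-1)^\nu\varsigma).
\]
Between turns the swimmer moves to the next crossing, a distance $L$ along its heading.

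Since $t\ge3$, the map $u\mapsto u'$ has full branches with both parities of $\nu$. These connect all eight sheets. An interval either contains a full branch or has a piece whose image is at least $t/2$ times as long as the interval. Every interval therefore has an image covering a sheet, and further images covering each of the others. By (PE) there is a unique attractor. Its density is bounded below on some interval, and hence everywhere.

The parity of $j$ alternates, and two odd full branches return a sheet to itself. So $\Psi^2$ is mixing on each parity class. For such a map, the sums of a step function with mean zero satisfy the central limit theorem, and the variance vanishes only if the sums are essentially bounded \cite{hk,re}. We apply this to each linear component of the displacement over two turns.

By uniqueness, the measure is invariant under quarter turns. The mean is therefore zero on each parity class. The two classes have the same limit law, since they are one step apart, and this law is isotropic by symmetry. For every $n$, an interval of swimmers follows an odd full branch $n$ times and climbs a staircase of $n$ steps. The sums are thus not essentially bounded, and $\sigma>0$.

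If $t$ is an even integer, the invariant density is uniform. Given $u'$, the number $\nu$ is then uniform over $t$ consecutive integers. Its parity is a fair coin independent of $u'$, and hence of all later parities. The swimmer alternates horizontal and vertical steps with independent signs, so $\sigma^2=L^2/2$. The path from one turn to the next has length $(L-y)/\cos\theta$, and $y$ has mean $d(t-\frac12)$. This gives \eqref{eq:D}.
\end{proof}

\section{Discussion}\label{sec:discussion}

The stable orbits and the chaos reported in \cite{swlt} do not depend on the symmetry of the table. Every polygonal chamber makes steeply departing swimmers chaotic. It also collects swimmers with a typical shallow angle on finitely many orbits or corners, even under weak noise, which is the behavior needed for passive sorting. The qualifier ``typical'' is necessary: the rectangle shows that a map with only focusing and neutral regions may have no periodic orbit at all.

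Our description covers all angles in regular polygons, and all but a zero-dimensional set of angles in polygons with horizontal and vertical walls. For other polygons the range $\gamma/2\le\theta\le\pi/2-\gamma/2$ is covered only by Theorem~\ref{thm:general}(a). Focusing and stretching can compete there, as in window (III), and we have not shown that almost every trajectory is periodic in the limit or chaotic for almost every angle. Diffusion in widely spaced arrays and the effect of sliding along the walls also remain open.

\appendix
\section{Exact thresholds for regular polygons}\label{apx}

Put $A=1/a$ and $B=1/b$. By \eqref{eq:m}, $m\ge1$ exactly when $(A+B)B\ge1$, and $m\ge2$ exactly when $(A+B)AB^2\ge1$. We treat the windows \eqref{eq:windows} in turn.

\emph{Window (I).} Here $k=N/2-1$, $A=1$ and $B=\cos2h+z\sin2h>\cos 2h$. Thus $ab>1$, and condition (i) of \eqref{eq:cases} holds.
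\begin{itemize}
\item For $N\ge10$ we have $B>0.8$, so $(1+B)B^2>1$ and $m\ge2$.
\item For $N=8$ we have $B>0.7$, so $m\ge1$, and $\gcd(8,6)=2$.
\item For $N=6$ we have $\gcd(6,2)=\gcd(6,4)=2$.
\item For $N=4$ we have $b=\tan\theta$, and $m=0$ exactly when $b^2>b+1$. The counts for $m=0$ and $m=1$ are $1$ and $2$.
\end{itemize}

\emph{Window (II).} Here $2k=N-1$, so both greatest common divisors in \eqref{eq:number} equal one. We have $A=\cos h-z\sin h$ and $B=\cos h+z\sin h<1$. Thus $ab>1$ and (i) holds. For $N\ge7$ the function $(2\cos h-B)B^2$ increases on $[\cos h,1]$. Hence $(A+B)AB^2\ge2\cos^4h>1$ and $m\ge2$.

\emph{Window (III), $N\ge5$.} Here $2k=N-3$, and
\[
A=\cos h+z\sin h,\qquad B=\cos3h+z\sin3h,\qquad \tan h<z<\tan(3h/2).
\]
Both are positive and increase with $z$. At $z=\tan h$,
\begin{equation}\label{eq:edge}
A=\frac1{\cos h},\qquad B=\frac{\cos2h}{\cos h},\qquad AB=1-\tan^2h,\qquad (A+B)B=2\cos2h .
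\end{equation}
At the other end $B=1<A$. So $AB=1$ at exactly one angle, and $ab>1$ precisely above it. The equation $\sin(\theta+h)\sin(\theta+3h)=\sin^2\theta$ reduces to $\sin(2\theta+2h)=\frac12\tan h$. Since $\pi-h<2\theta+2h<\pi$, the solution is $\theta_N$.

Let $\theta>\theta_N$. By \eqref{eq:edge}, $m\ge1$ for $N\ge7$. For $N\ge9$ we have $h<\pi/8$, so
\[
(A+B)AB^2>2\cos2h\,(1-\tan^2h)>4-2\sqrt2>1
\]
and $m\ge2$. For $N=5$ and $N=7$ both greatest common divisors equal one.

It remains to verify \eqref{eq:cases} for $N=5$ and $m=0$. With $\Phi=(1+\sqrt5)/2$ we have $A=1+B/\Phi$, and \eqref{eq:edge} gives $A>\sqrt5-1$ and $b<\Phi^2<3$. Suppose (ii) fails, which means that $b>1+A$. Then $T^2(1-b)=a^2(A^2+A+1-b)>0$. Moreover $B<1/\sqrt5<0.45$ and $A<1.28$, so
\[
\frac1{a\rho}=AB(A+B)<1.28\times0.45\times1.73<1 .
\]
Hence (iii) holds.

\end{document}
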